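\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{loopthm}{Two-Loop Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{{\mathbb F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mv}[1]{\xrightarrow{#1}}

\title{The degree sequences of torus maps with minimum degree five:\\
Hurwitz's problem in genus one above the icosahedral type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If $N\ge6$ is not a multiple of~$5$, no triangulation of the torus has vertex degrees $5,\dots,5,N,N+5$. We prove this and find all other obstructions for maps with vertex degrees at least~$5$ and face degrees at least~$3$. With every degree prescribed, Euler's relation suffices for a map on the torus to exist, except for four infinite families and one sporadic case. One of the families is the classical $5,6,\dots,6,7$. More generally, we solve the Hurwitz existence problem in genus one, in all degrees, for triples of partitions with parts at least $2$, $3$ and~$5$. The proofs use spherical cone metrics with icosahedral holonomy. The new family comes from a theorem on spherical tori with two cone points, and most of the maps that exist can be built as chains of spherical lunes.
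\end{abstract}

\section{Introduction}

Which lists of integers with mean~$6$ are the vertex degrees of a triangulated torus? Even if all entries are at least~$5$, the answer looks erratic. The list $5,5,8$ occurs, but $5,5,5,9$ does not. Adding a vertex of degree~$6$ repairs the second list. It does not repair $5,5,5,5,5,11$, which needs two such vertices. For the list $5,7$ no number of them helps:

\begin{thm}[Jendrol' \& Jucovi\v{c}~\cite{JeJu}; see~\cite{IKRSS}]\label{thm:57}
No triangulation of the torus has vertex degrees $5,6,\dots,6,7$.
\end{thm}

Here and below, loops and multiple edges are allowed. Izmestiev, Kusner, Rote, Springborn and Sullivan~\cite{IKRSS} explained Theorem~\ref{thm:57} by making all triangles euclidean and equilateral, so that only two vertices are singular. We give the triangles the shape of a face of the spherical icosahedron instead. Then the vertices of degree~$5$ are the regular ones, and other obstructions appear.

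\begin{thm}\label{thm:one}
If $N\ge7$ is prime to~$10$, no triangulation of the torus has vertex degrees $5,\dots,5,N$. If $N\ge5$ is prime to~$6$, no $5$-valent map on the torus has face degrees $3,\dots,3,N$.
\end{thm}

\begin{thm}\label{thm:two}
If $N\ge6$ is not divisible by~$5$, no triangulation of the torus has vertex degrees $5,\dots,5,N,N+5$.
\end{thm}

\begin{thm}\label{thm:78}
No triangulation of the torus has vertex degrees $5,5,5,7,8$.
\end{thm}

Theorem~\ref{thm:one} is in substance a known fact about Lam\'e equations (Section~\ref{sec:maps}), while Theorem~\ref{thm:two} appears to be new. Our main result is that the list is now complete. We state it for branched coverings; maps are the case $\lambda=(2,\dots,2)$, with face degrees~$\mu$ and vertex degrees~$\nu$.

\begin{mainthm}
Let $\lambda,\mu,\nu$ be partitions of~$d$ having $d$ parts altogether, as the Riemann--Hurwitz formula requires in genus one. Suppose their parts are at least $2$, $3$ and~$5$, respectively. Then there is a covering of the sphere by the torus, branched over three points with these local degrees, unless $\lambda=(2,\dots,2)$ and $(\mu,\nu)$ is in the following table. In the listed cases there is no such covering.
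\[
\begin{array}{lll}
\mu&\nu&\\ \hline
3,\dots,3 & 5,6,\dots,6,7 & \text{any number of $6$'s, possibly none}\\
3,\dots,3 & 5,\dots,5,N & N\ge7,\ \gcd(N,10)=1\\
3,\dots,3,N\quad & 5,\dots,5 & N\ge5,\ \gcd(N,6)=1\\
3,\dots,3 & 5,\dots,5,N,N+5\quad & N\ge6,\ 5\nmid N\\
3,\dots,3 & 5,5,5,7,8 &
\end{array}
\]
\end{mainthm}

The proof of Theorem~\ref{thm:two} rests on a general fact about spherical cone metrics (Section~\ref{sec:metrics}). Consider a topological triangulation whose vertices are the cone points. We call it \emph{good} if the developing map sends the two ends of each edge to different points of the sphere.

\begin{loopthm}
Suppose a spherical cone metric on the torus has exactly two cone points, whose angles differ by at most~$2\pi$. If the holonomy group fixes no point of the sphere, then there is a good triangulation with a loop at each of the two cone points.
\end{loopthm}

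We derive Theorems~\ref{thm:one}--\ref{thm:78} in Section~\ref{sec:hol} and prove the Two-Loop Theorem in Section~\ref{sec:loop}. Sections~\ref{sec:lunes}--\ref{sec:main} construct all remaining coverings. Nothing relies on a computer. We do not settle the genus one problem for smaller parts; Section~\ref{sec:more} shows that further exceptions occur there. Nor do we claim that the maps constructed are polyhedral.

\section{Maps and branched coverings}\label{sec:maps}

A \emph{map} is a graph embedded in a closed surface so that all faces are disks. Theorems of Eberhard type prescribe the numbers of vertices and faces of each degree, but leave free the numbers that drop out of Euler's relation. For the torus such theorems are due to Jendrol' and Jucovi\v{c}~\cite{JeJu} and to Barnette, Jucovi\v{c} and Trenkler~\cite{BJT}. Less is known when all numbers are prescribed. On the sphere, Gr\"unbaum~\cite{Gru} showed that Euler's relation suffices for triangulations of minimum degree~$5$ with at least eight vertices of degree~$6$.

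Coverings of the sphere of degree~$d$ with three branch points correspond to oriented surfaces glued from $2d$ triangles, with the vertices properly colored by three colors. We name the colors $2,3,5$. A vertex of local degree~$k$ is surrounded by $2k$ triangles. The barycentric subdivision of a map is such a surface, if edge midpoints get color~$2$, face centers color~$3$ and vertices color~$5$.

The Hurwitz existence problem asks which lists of local degrees occur; see Edmonds, Kulkarni and Stong~\cite{EKS}. It has been solved when one partition has at most two parts~\cite{EKS,BaPe}, and recently when $d$ is prime~\cite{SWZ}. K\"onig, Leitner and Neftin~\cite{KLN} study data that differ in a few entries from a euclidean type such as $(2,3,6)$. Adrianov and Kreines~\cite{AdKr} treat data of genus zero that differ in three entries from the tetrahedral type. The Main Theorem puts no bound on the number or size of the irregular entries.

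The non-realizable triples with $d\le31$ have been enumerated by computer~\cite{Zhe,Wan}; the authors of~\cite{Wan} report having no theoretical explanation for those of positive genus. Theorem~\ref{thm:78} has $d=30$ and so falls within that range. The family of Theorem~\ref{thm:two} begins at $d=42$.

Spherical tori with a single cone point correspond to Lam\'e equations and are well understood~\cite{EMP}. Theorem~\ref{thm:one} amounts to the known restrictions on the index of a Lam\'e equation with finite monodromy~\cite{BvdW,Mai}. Existence in the permitted cases is treated in~\cite{Nak,CWW}. We include short proofs for this case too.

\section{Spherical cone metrics}\label{sec:metrics}

The mirrors of the icosahedron cut the unit sphere $S^2$ into $120$ triangles with angles $\pi/2,\pi/3,\pi/5$. A vertex with angles $\pi/p$ is a \emph{$p$-point}. We write $I$ for the group of the $60$ rotations preserving this tiling.

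Give this shape to each triangle of a three-colored torus~$M$. A vertex of color~$p$ and local degree~$k$ then has angle $2\pi k/p$. We call $e=k-p$ its \emph{excess}. In the Main Theorem all excesses are nonnegative, and the cone points are the vertices with $e\ge1$. The condition that there be $d$ vertices reads
\begin{equation}\label{eq:d}
d=30\sum e/p .
\end{equation}
So the colors and excesses of the cone points determine $d$, and hence $\lambda,\mu,\nu$. In our constructions we therefore never need to count regular vertices. It suffices to glue a torus from pieces of $S^2$, using symmetries of the tiling, so that the cone points lie at vertices of the right colors and have the right excesses. We call the result a \emph{tiled torus}.

For any spherical cone metric on~$M$, let $M^o$ be the complement of the cone points. The developing map sends the universal cover of $M^o$ locally isometrically to $S^2$. It extends to the lifts of the cone points, and we speak of their \emph{images}. It is equivariant under the holonomy $\pi_1(M^o)\to SO_3$, which for a tiled torus takes values in~$I$.

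We regard $S^2$ as the set of imaginary unit quaternions. The following lifting is standard (compare the appendix of~\cite{EMP}).

\begin{lem}\label{lem:lift}
The holonomy of a spherical torus lifts to a homomorphism into the unit quaternions, under which a small positive loop around a cone point with angle $2\pi\theta$ and image~$x$ goes to $\exp(\pi(\theta-1)x)$.
\end{lem}

\begin{proof}
Develop a nowhere vanishing vector field of~$M$. This gives an equivariant map from the universal cover of $M^o$ to the unit tangent bundle of $S^2$, which is $SO_3$. Lifting this map to the unit quaternions lifts the holonomy. Near the cone point the developing map is $\zeta\mapsto\zeta^\theta$ in suitable coordinates, so the developed field turns by $2\pi(\theta-1)$ along the loop.
\end{proof}

The preimage of $I$ in the unit quaternions is isomorphic to $SL_2(\F_5)$. The lifts of rotations of order $2$, $3$ and~$5$ have traces $0$, $\pm1$ and $\pm2$ in~$\F_5$.

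The equator of a half-turn in~$I$ is a mirror. Its quotient by the half-turn is a circle $\Gamma$ of length~$\pi$, whose vertices have the colors
\[
5,\,2,\,5,\,3,\,2,\,3
\]
in cyclic order. Orient~$\Gamma$. Its two vertices of a given color are then distinguished by the color of their successor, and we \emph{label} them $0$ and $1$ modulo~$2$. In this way every vertex on an oriented mirror gets a label. The neighbors of a $p$-point alternate in color. Hence:
\begin{equation}\label{eq:label}
\text{turning an oriented mirror about a $p$-point $x$ by $\pi e/p$ adds $e$ to the label of $x$.}
\end{equation}

\section{Holonomy and the proofs of Theorems~\ref{thm:one}--\ref{thm:78}}\label{sec:hol}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
There is one cone point. Its color is $p=5$ or $p=3$, and its excess is even and prime to~$p$. Let $\alpha,\beta\in SL_2(\F_5)$ be the lifted holonomies of standard generators. By Lemma~\ref{lem:lift}, their commutator $\gamma$ has order~$p$, and its axis passes through an image $x$ of the cone point. We claim that $\alpha$ and $\beta$ preserve this axis.

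If $p=5$ then $\tr\gamma=2$, so $\alpha$ and $\beta$ have a common eigenline over $\overline\F_5$. It is the only eigenline of~$\gamma$, so both normalize $\langle\gamma\rangle$.

If $p=3$ then $\tr\gamma=-1$. By Fricke's identity the traces $a,b,c$ of $\alpha,\beta,\alpha\beta$ satisfy $a^2+b^2+c^2-abc=1$. The nonzero squares in $\F_5$ are $\pm1$, so it is impossible that exactly one trace vanishes. If none does, the sum $s$ of the three squares is $3,1,-1$ or $-3$, and their product is $1,-1,1$ or $-1$, respectively. This never equals $(s-1)^2$. So two traces vanish. The holonomy group is then generated by two half-turns, and it preserves the axis of the commutator.

Let $w$ be the developing map in a coordinate with $\pm x$ at $0$ and~$\infty$. By the claim, $(dw/w)^2$ is a meromorphic quadratic differential on~$M$. It has a pole at the cone point and no zeros, which is impossible on a torus.
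\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let the cone points $z$ and $v$ have excesses $e$ and $e+5$, where $5\nmid e$. For a $5$-point $x$ put $\delta_x=\exp(\pi ex/5)$. Loops around lifts of $z$ and $v$ with images $x$ and $y$ have lifted holonomy $\delta_x$ and $-\delta_y$.

If the holonomy fixed a point, its lift would be abelian. Then $y=\pm x$ and $\delta_x\delta_y=-1$, which is false since $\delta_x\delta_{\pm x}$ has order $5$ or~$1$. So the Two-Loop Theorem gives a good triangulation with loops at $z$ and~$v$. A contractible loop would enclose the other vertex and leave no room for a loop there. The two loops therefore cut $M$ into two annuli, each made of two triangles.

Let $g$ be the lifted holonomy of the core of one annulus, and let $x,y$ be images of $z,v$ on the boundary of the corresponding strip in the universal cover. Goodness implies
\begin{equation}\label{eq:good}
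gx\ne x,\qquad gy\ne y,\qquad\text{and $y\notin\{x,gx\}$ if $g$ acts as a half-turn.}
\end{equation}
Pushing the core across $z$, or in the opposite direction across~$v$, gives the core of the other annulus. With a suitable orientation, the holonomy of that annulus is thus represented by both
\[
g'=g\delta_x\qquad\text{and}\qquad g''=-g\delta_y^{-1}.
\]
An element conjugating $g''$ to $g'$ and identifying the two strips takes $y$ to a point $y'$, and \eqref{eq:good} holds for $g',x,y'$ as well.

We first show that one of $\tau=\tr g$ and $\tau'=\tr g'$ is zero. In $SL_2(\F_5)$ write $\delta_x=\epsilon(1+N_x)$, where $\epsilon=(-1)^e$ and $N_x\ne0$ is nilpotent, and put $c_x=\tr(gN_x)$. Then $\tau'=\epsilon(\tau+c_x)=-\epsilon(\tau-c_y)$, so
\[
c_xc_y=\tau'^2-\tau^2 .
\]
Note that $c_x=0$ exactly when $g$ preserves the kernel of~$N_x$, that is, the axis through~$x$. A rotation of order~$3$ preserves no such axis, so $\tau^2=\tau'^2=1$ is impossible. If $\tau=\pm2$, then $g=\pm(1+K)$ with $K$ nilpotent, and $c_x,c_y\ne0$ by~\eqref{eq:good}. As $N$ runs through a conjugacy class of nilpotent matrices, $\tr(KN)$ is a constant times a square. Since $N_x$ and $N_y$ are conjugate, $\tau'^2-4$ is a nonzero square, which forces $\tau'=0$. The same argument applies with the annuli exchanged.

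We may therefore assume $\tau=0$, so that $g$ is an imaginary quaternion. The real parts of $g'$ and $g''$ are $-\sin(\pi e/5)\langle g,x\rangle$ and $-\sin(\pi e/5)\langle g,y\rangle$. Hence $x$ and $y$ have the same latitude with respect to the axis of~$g$. Off the equator, the only $5$-points at the latitude of $x$ are $x$ and~$gx$. So by~\eqref{eq:good} both points lie on the equator, oriented by~$g$, and they have different labels.

Now $g'$ is the vector $g$ turned about $x$ by $\pm\pi e/5$, and $g''$ is $g$ turned about $y$ by $\pm\pi(e+5)/5$. By~\eqref{eq:label}, $x$ and $y'$ have the same label on the equator of~$g'$. Thus $y'\in\{x,g'x\}$, contrary to~\eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:78}]
Call the vertices of degree~$5$ \emph{small}. The \emph{large} ones are $u$, of degree~$8$, and $w$, of degree~$7$. There are ten triangles.

On each side of a loop lie at least three corners, since the adjacent triangle supplies two and there is no vertex of degree~$1$. So small vertices carry no loops. Moreover, no disk is bounded by one or two edges. Indeed, a triangulated disk satisfies $\sum(6-\deg)+\sum(3-t)=6$, where the first sum is over interior vertices and $t$ counts the triangles at a boundary corner. The first sum is at most~$3$. This excludes one edge. For two edges it forces a corner with $t=1$, and removing that triangle leaves a disk bounded by one edge.

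Small and large vertices both have total degree~$15$. So the number $m$ of edges with two small ends equals the number with two large ends. Let $t_s$ and $t_l$ count the triangles with only small and only large corners. Every other triangle has just one of these $2m$ edges as a side, which gives $2m=5+t_s+t_l$.

\emph{Suppose $m\ge4$.} Two small vertices are joined by a double edge, whose complement is an annulus. In it there is room for at most one loop at $u$, one at $w$, and two edges~$uw$. So all four are present, and they bound two triangles $uuw$ and $uww$. These are faces, because the third small vertex cannot send five edges to three corners. On the other side of their loops, $w$ therefore has four corners and $u$ has five. The three edges of $w$ on that side lead to small vertices $x,y,x$, with $x\ne y$. If $t$ is the fifth neighbor of~$x$, then the neighbors of $y$ are $t,x,w,x,t$ in this order. So there is a triangle $ytt$, and $t=u$. But then $u$ has only four corners on this side of its loop: two in $yuu$, one in $xyu$ and one in~$xuy$.

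\emph{Suppose $m=3$ and $t_s=1$.} The triangles meeting small vertices are all ten triangles. They form a hexagon whose corners contain alternately $3$ and $2$ of them. Degrees $7$ and $8$ would require each large vertex to consist of three corners. On a torus this happens only if opposite sides are glued, and then the degrees are $9$ and~$6$.

\emph{Suppose $m=3$ and $t_s=0$.} Contracting an edge with small ends gives a vertex of degree~$6$ and lowers the degrees of the two opposite vertices, which are large, by one each. By Theorem~\ref{thm:57} both opposite vertices must be~$w$. So six of the seven corners at $w$ lie between edges leading to small vertices. The seventh then does too, although only $2m=6$ triangles have two small corners.
\end{proof}

\section{Proof of the Two-Loop Theorem using empty disks}\label{sec:loop}

We use the Delaunay decomposition. The weights below are the bending angles familiar from Thurston's description of projective structures; see~\cite{KuPi}.

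\begin{lem}\label{lem:del}
A spherical torus with cone points has a good triangulation with edge weights $\varphi\ge0$ such that:
\begin{enumerate}[(a)]
\item The angle at a cone point is the sum of the weights of its edges, loops counting twice.
\item If $Q_0,\dots,Q_m$ are consecutive neighbors of a vertex $P$ in the universal cover, $m\ge2$, and $Q_0$ and $Q_m$ have the same image, then the weights of $PQ_1,\dots,PQ_{m-1}$ sum to at least~$\pi$.
\item No two triangles share two edges of weight zero.
\end{enumerate}
\end{lem}

\begin{proof}
We need these facts from Mondello and Panov~\cite[Section~4]{MoPa}. Every point has distance less than $\pi$ from the set of cone points. The points with several shortest paths to this set form a finite graph, the Voronoi graph. Its vertices have valence at least three, equal to the number of shortest paths. Its complementary regions are disks, each star-shaped about one cone point, and each edge subtends the same angle on both sides.

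Take the dual decomposition, and weight each edge by this positive angle. Triangulate the cells by diagonals of weight zero. Then (a) and (c) are clear. The corners of a cell develop to distinct points on the boundary of a round disk centered at the Voronoi vertex, so the triangulation is good.

For (b), send the image of $P$ to infinity by a M\"obius transformation. The disks of the triangles at $P$ become half-planes, and the segment $Q_{i-1}Q_i$ runs along the oriented boundary of the $i$th one. The direction from $P$ to the center of the disk turns by $\varphi(PQ_i)$ from one triangle to the next. Hence the plane polygonal path $Q_0Q_1\dots Q_m$ turns by $\varphi(PQ_i)$ at~$Q_i$, always in the same sense. A path that turns by less than $\pi$ in total cannot close.
\end{proof}

\begin{proof}[Proof of the Two-Loop Theorem]
Suppose that no good triangulation has loops at both vertices. Call an edge \emph{folded} if the two vertices opposite to it have the same image. Flipping an edge that is not folded keeps a triangulation good.

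Consider any good triangulation, and name the vertices so that $z$ has no loop and $v$ is the other one. There are four triangles and six edges. If $z$ has degree~$k$, then $k$ triangles contain~$z$, and each has one side that is a loop at~$v$. Call the other $4-k$ triangles \emph{outer}. No two sides of an outer triangle are glued together, since $v$ does not have degree~$1$.

\emph{The case $k=4$ cannot occur.} Flipping either of the two loops would create a loop at $z$ and keep one at~$v$. So both are folded. Then all lifts of $z$ have the same image, and the holonomy fixes it.

\emph{If $k=3$, all three loops are folded.} They are the sides of the outer triangle, and flipping one would give $k=4$.

\emph{If $k=2$,} two loops $a,a'$ bound a digon around~$z$. They border different outer triangles, which share the remaining loops $b,c$. \emph{One of $a,a'$ is folded.} For if $a$ is not, flipping it gives $k=3$ without changing the triangles at~$a'$.

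\emph{If $k=1$,} a loop $l$ encloses~$z$. The outer triangle at $l$ has further sides $a,a'$, and the last two triangles again share two loops $b,c$. Either $l$ is folded, or flipping it leads to the case $k=2$. In the second event, for one of $a,a'$, say~$a$, the vertex beyond $a$ has the same image as the lift of $z$ beyond~$l$.

Now apply this to the triangulation of Lemma~\ref{lem:del}. By (a), the weights of the loops sum to half the difference of the cone angles, hence to at most~$\pi$. But (b) gives every folded edge weight at least~$\pi$. This excludes $k=3$. For $k=2$ it gives $\varphi(a)+\varphi(a')\ge\pi$. For $k=1$ we get $\varphi(l)+\varphi(a)\ge\pi$; if $l$ is not folded, apply (b) at the common end of $l$ and~$a$. In both cases $\varphi(b)+\varphi(c)>0$ by~(c), so the sum exceeds~$\pi$.
\end{proof}

\section{Chains of lunes}\label{sec:lunes}

We turn to existence. A nonempty list of colors and positive excesses is \emph{realizable} if it describes the cone points of a tiled torus.

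\begin{lem}\label{lem:chain}
A list is realizable if it contains two different colors, or if the number of even excesses in it is even.
\end{lem}

\begin{proof}
For an entry with color $p$ and excess~$e$, take a lune of angle $\pi e/p$ whose poles are antipodal $p$-points and whose sides lie on mirrors. (It may wrap around the sphere.) Identify its poles, and orient both sides from the first pole to the second. Each side becomes a copy of~$\Gamma$. We can choose the label $i$ of the pole on the first side, and by~\eqref{eq:label} its label on the second side is $i+e$.

Arrange the lunes in a cycle, and glue the second side of each to the first side of the next as oriented copies of~$\Gamma$. Suppose that in each gluing the two poles land on different points. Then the result is a torus. Around a pole lie the two corners of its lune and a straight angle from each neighboring lune. Its angle is $2\pi+2\pi e/p$, and all other points are regular.

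Poles of different colors never collide. If the next lune has the same color, its first label must be $i+e+1$. With two colors present, we start at a change of color and choose the labels in turn. With one color, the choices close up exactly when $\sum(e+1)$ is even.
\end{proof}

It remains to handle one color and an odd number of even excesses. From now on we fix the color~$p$ and list only the excesses.

We use the classical operation of \emph{grafting}. Consider a simple arc or loop with ends at vertices of color~$p$ and no cone point in between, and suppose it develops injectively. We can cut along it and insert a sphere slit along its image. This adds $p$ to the excess at each end, and it can be repeated. A shortest path between two cone points, meeting no others, is such an arc, since its length is at most~$\pi$. If the arc is a geodesic of length exactly~$\pi$, we can instead insert a lune of angle $2\pi j/p$, which adds $j$ at each end.

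\begin{lem}\label{lem:split}
Suppose that in the chain of Lemma~\ref{lem:chain} a lune of excess $e$ is followed by one of excess $f>p$. (If there is only one lune, it follows itself.) Then the list remains realizable when the entry $e$ is replaced by two entries $e+j$ and~$j$, for any $j\ge1$.
\end{lem}

\begin{proof}
The cone point of excess $e$ lies in the interior of the first side of the next lune. That lune has angle greater than~$\pi$. So the geodesic of length $\pi$ leaving the side at a right angle stays inside it and ends at a regular $p$-point. Graft a lune along this geodesic.
\end{proof}

This replacement changes the parity of the number of even entries.

A \emph{free circle} in a tiled torus is a simple closed geodesic that is a copy of $\Gamma$ and contains no cone point. We can cut along it and insert any sequence of lunes, now with no closing condition. So \emph{if a list is realizable with a free circle, every list containing it is realizable}.

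\begin{lem}\label{lem:free}
The list $(p)$ is realizable with a free circle. So is $(j,j)$ for every $j\ge1$, except possibly when $p=5$ and $j=1$.
\end{lem}

\begin{proof}
For $p/2\le e<3p/2$ we build an annulus $A_e$ with one cone point of excess~$e$. Let $g\in I$ be a half-turn about~$n$, and let $x$ be a $p$-point at distance strictly between $0$ and $\pi/2$ from~$n$. The great circle through $x$, $n$ and $gx$ halves the hemisphere centered at~$n$. In one half, use $g$ to glue the two boundary segments running from the equator to $x$ and to~$gx$. This gives an annulus bounded by $\Gamma$ and by the geodesic loop $\sigma$ from $x$ through $n$ to~$gx$. Its inner angle at the base point of $\sigma$ is~$2\pi$.

Put $\alpha=\pi e/p$, and assume first that $\alpha>\pi/2$. Erect on $\sigma$ an isosceles triangle with base angles $|\pi-\alpha|$ and apex~$m$. It lies on the side of the annulus if $\alpha<\pi$ and on the other side if $\alpha>\pi$; for $\alpha=\pi$ take $m=n$. Its legs are shorter than $\pi/2$. Extend them beyond $x$ and $gx$ to the equator of~$m$. The two extensions, $\sigma$, and an arc of that equator bound a quadrilateral on the far side of~$\sigma$, with angles $\alpha,\alpha,\pi/2,\pi/2$. The rotation about $m$ taking $x$ to $gx$ differs from $g$ by a rotation through $\pm2\alpha$ about~$x$, so it lies in~$I$. Use it to glue the two extensions, and attach the result along~$\sigma$. This is~$A_e$. It is bounded by $\Gamma$ and a closed geodesic~$c$.

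For $e=p$ the curve $c$ is again~$\Gamma$, and gluing the two boundaries realizes~$(p)$. In general, the antipodal image of $A_e$ lies on the other side of the great circle carrying~$c$, and we glue it to $A_e$ along~$c$. Then we glue the two copies of~$\Gamma$. Since $\Gamma$ has a reflection symmetry, this can be done so as to give a torus, which realizes $(e,e)$.

The case $\alpha=\pi/2$ arises only for $p=2$ and $e=1$. Here we omit the quadrilateral, take $c=\sigma$, and choose $x$ at distance $\pi/3$ from~$n$. The antipodal map shifts~$c$, of length $2\pi/3$, by~$\pi$. So the two base points remain distinct, and each gets angle~$3\pi$.

Grafting spheres along a shortest path between the cone points, taken inside the doubled annulus, gives $(j,j)$ for all $j\ge p/2$.

There remain $j=1$ for $p=3$ and $j=2$ for $p=5$. Divide the snub square tiling $3.3.4.3.4$ by its translations. This map has four vertices of degree~$5$, four triangles and two squares, so it realizes $(1,1)$ for $p=3$. A mirror line of the tiling alternately follows an edge and crosses two triangles. It gives a free circle through two of the vertices. In each square draw the diagonal joining the corners that are not on this circle. The other two vertices now have degree~$7$, which realizes $(2,2)$ for $p=5$.
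\end{proof}

\section{Examples grown from a front}\label{sec:fronts}

A few further triangulations are easiest to grow one vertex at a time. A \emph{front} is a closed edge path, recorded by the cyclic sequence of the numbers of corners still missing at its vertices. The move $\mv{n}$ attaches a triangle along one edge, with a new vertex of prescribed degree~$n$, and then fills each corner where just one triangle is missing:
\[
(\dots,r,s,\dots)\mapsto(\dots,r-1,n-1,s-1,\dots),\qquad
(\dots,r,1,s,\dots)\mapsto(\dots,r-1,s-1,\dots).
\]
If $r$ and $s$ are the same entry, it drops by two. In particular, a move can turn $r,2,s$ into $r-1,n-2,s-1$, and $r,2,2,s$ into $r-1,n-3,s-1$.

Suppose a sequence of moves touches every vertex of the first front and ends with the same cyclic sequence. Repeating it produces a periodic triangulated cylinder. The quotient is a torus whose vertex degrees are the labels of the moves. We may read fronts up to reversal provided one of them is symmetric, since the moves after that front can be reflected. This is so in all of the following sequences. An exponent denotes a repeated move.
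\begin{align}
&(4,3,2)\mv5(3,3,2)\mv6(4,2,2)\mv9(6,2)\mv5(4,3)\mv5(4,3,2),\label{A}\\[2pt]
&(4,3,2)\mv5(3,3,2)\mv8(6,2,2)\mv5(4,2)\mv5(3,2)\mv9(5)\mv5(4,3)\mv5(4,3,2),\label{B}\\[2pt]
&(4,3,2)\mv5(3,3,2)\mv6(4,2,2)\mv7(4,2)\mv8(6,2)\mv5(4,3)\mv5(4,3,2).\label{C}
\end{align}
For $p=5$ these realize $(1,4)$, $(3,4)$ and $(1,2,3)$. For $N\ge11$, the list $(1,1,N-5)$ is realized by
\begin{multline}\label{D}
(4,3,3,2)\mv5(3,3,3,2)\mv N(N-2,2,3,2)\mv5(N-3,3,2,2)\mv6(N-4,3,2)\\
\mv{5^{N-11}}(7,3,2)\mv6(6,4,2)\mv5(5,3,3)\mv5(5,2,4,2)\mv5(4,3,3,2).
\end{multline}
The move $\mv6$ reproduces each of the fronts $(4,3,2)$ and $(4,3,3,2)$. So any number of entries~$1$ can be added to these four lists.

For $N\ge6$, the list $(N-5,N-2)$ is realized by
\begin{equation}\label{E}
(4,3,2,3)\mv{N+3}(N+1,2,4,2)\mv N(N,2,3,N-2)\mv{5^{2N-10}}(5,2,3,3)\mv5(4,3,2,3).
\end{equation}
Here we used $(r,2,3,s)\mv5(r-1,3,2,s)\mv5(r-1,2,3,s-1)$.

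The lists $(6,7)$ and $(7,8)$ are realized by
\begin{equation}\label{F}
(3,3,3,2)\mv{12}(10,2,3,2)\mv5(9,3,2,2)\mv5(8,2,2)\mv5(6,2)\mv5(4,3)\mv5(4,3,2)\mv5(3,3,2)
\end{equation}
followed, respectively, by one of
\begin{align*}
&\mv5(3,2,2)\mv{11}(6)\mv5(4,4)\mv5(4,3,3)\mv5(4,3,3,2)\mv5(3,3,3,2),\\
&\mv{13}(11,2,2)\mv5(9,2)\mv5(7,3)\mv5(6,4,2)\mv5(5,3,3)\mv5(5,2,4,2)\mv5(4,3,3,2)\mv5(3,3,3,2).
\end{align*}

Finally we realize $(1,2)$ for $p=3$. We name the vertices and write the entries as subscripts:
\begin{multline}\label{G}
(v_2,u_3,z_3)\mv7(u_2,z_2,x_5)\mv7(y_4,x_3)\mv7(y_3,x_2,z'_6)\\
\mv5(y_2,w_3,z'_5)\mv5(v'_3,w_2,z'_4)\mv5(v'_2,u'_3,z'_3).
\end{multline}
The vertex $z'$ is attached along the side $xy$ of the triangle $xuy$, and in the torus primed and unprimed vertices are identified. Delete the sides $zx$ and $yx$ of the triangle~$yzx$, which merges it with $zvx$ and $xyw$ into a pentagon. Delete also the edge~$z'y$, which merges $xyz'$ and $z'yv'$ into a quadrilateral. Each of $x,y,z$ loses two edges, so the resulting map is $5$-valent, as required.

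\section{Proof of the Main Theorem}\label{sec:main}

The cases in the table are excluded by Theorems~\ref{thm:57}--\ref{thm:78}. For the converse, by~\eqref{eq:d} and Lemma~\ref{lem:chain}, we need only consider lists of one color~$p$ with an odd number of even entries.

\medskip\noindent\emph{One entry $e$.}
Then $e$ is even. If $p\nmid e$, we are in the situation of Theorem~\ref{thm:one}.

To realize $e=2p$, take $g\in I$ of order~$3$ and a $p$-point $x$ off its axis. The circle through $x,gx,g^2x$ consists of three arcs $a_i=g^ia_0$, and it bounds two disks. Glue $a_i$ on one disk to $a_{-i}$ on the other by a power of~$g$. This gives a torus with one cone point, of angle~$6\pi$. Grafting spheres along the loop $a_0$ gives all multiples of~$2p$.

The only case left is $p=2$ and $e\equiv2\pmod4$. For this, graft spheres along the loop $\sigma$ in the torus realizing $(p)$ in Lemma~\ref{lem:free}.

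\medskip\noindent\emph{Two entries $j$ and $j+f$.}
Then $f$ is odd. If $f>p$, apply Lemma~\ref{lem:split} to the chain with the single lune~$f$. So let $f\le p$. Recall that grafting adds $(p,p)$ to any realizable pair.

If an entry is a multiple of~$p$, the pair arises in this way from a pair containing the entry~$p$, which is realizable by Lemma~\ref{lem:free}. This settles $p=2$. Assume now that neither entry is a multiple of~$p$.

For $p=3$ and $f=1$, start from the pair $(1,2)$ of~\eqref{G}.

For $p=3$ and $f=3$, take a regular tetrahedron whose vertices are $3$-points, permuted by three half-turns in~$I$. Two of its spherical faces form a rhombus. Gluing opposite sides by these half-turns gives a torus with one cone point, of angle $4\pi$ and excess~$3$. The geodesic from the tip of one face across the common edge to the center of the other has length~$\pi$. Graft a lune along it.

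For $p=5$ and $f=1$, start from $(3,4)$, $(6,7)$ or $(7,8)$, given by \eqref{B} and~\eqref{F}. This misses only $(1,2)$ and $(2,3)$, which are the degree lists $5,6,7$ and $5,5,5,7,8$ of the table. The case $f=3$ is~\eqref{E}, and the case $f=5$ is that of Theorem~\ref{thm:two}.

\medskip\noindent\emph{Three or more entries.}
By Lemma~\ref{lem:free}, we may assume that no entry equals~$p$, and that no entry is repeated, apart from entries~$1$ when $p=5$.

Suppose the largest entry $f$ exceeds $p$ and two of the other entries are different, say $e+j$ and~$j$. Replace these two by~$e$. The new list has an even number of even entries, so it is realized by a chain, in which we let $f$ follow~$e$. Lemma~\ref{lem:split} then realizes the original list. This covers all remaining lists for $p=2$ and $p=3$.

Let $p=5$. If $f>5$ and all other entries are~$1$, use~\eqref{D}. Otherwise all entries are at most~$4$, and exactly one of $2$ and $4$ occurs. The entries other than~$1$ are then $(4)$, $(3,4)$, $(2,3)$ or~$(2)$. The first three cases are realized by \eqref{A}, \eqref{B} and~\eqref{C}, with entries~$1$ added as needed. The last is $5,6,\dots,6,7$. \qed

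\section{The Klein bottle and smaller degrees}\label{sec:more}

All the obstructions depend on orientability.

\begin{cor}
Each pair $(\mu,\nu)$ in the table of the Main Theorem is realized by a map on the Klein bottle.
\end{cor}

\begin{proof}
In each case there is one color, $3$ or~$5$, and an odd number of even excesses. The reflection of $\Gamma$ exchanges its two vertices of that color. So the chain of Lemma~\ref{lem:chain} closes up if the last gluing is made by this reflection.
\end{proof}

Boros, Gurvich, Milani\v{c} and Vi\v{c}i\v{c}~\cite{BGMV} conjectured that for $\chi\le0$ every admissible pair of degree sequences occurs on some surface of Euler characteristic~$\chi$. The corollary and the Main Theorem confirm this for $\chi=0$ when vertex degrees are at least $5$ and face degrees at least~$3$.

The Two-Loop Theorem is not tied to the icosahedron. We close with a family of exceptions that a classification including smaller degrees will have to contain.

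\begin{thm}
If $N\ge6$ is divisible by~$3$, no triangulation of the torus has vertex degrees $3,\dots,3,N,N+3$.
\end{thm}

\begin{proof}
Give each triangle the shape of a face of the spherical regular tetrahedron. The two cone angles are consecutive multiples of~$2\pi$. By Lemma~\ref{lem:lift}, the lifted holonomies of two standard generators anticommute. So the holonomy group is the Klein four-group. It fixes no point, and it is transitive on the four vertices of the tetrahedron.

Take a good triangulation with loops at both cone points. Both annuli have the same holonomy~$g$, a half-turn. In each strip of the universal cover, the images of one cone point form one orbit of~$g$, and by goodness those of the other form the second orbit. Passing from strip to strip, we find that all images of the first cone point lie in a single orbit of~$g$. This contradicts transitivity.
\end{proof}

\end{document}
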